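\documentclass{article}

\usepackage{fullpage, amsmath, amssymb, amsthm}
\usepackage{xspace}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Patrascu}{P\u{a}tra\c{s}cu\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{A Sharp Threshold for the Multiphase Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \Patrascu's Multiphase Problem one preprocesses $k$ subsets of $[n]$, receives a set $Y$ as an update, and must then say whether $Y$ meets a queried one of the $k$ sets. Clifford, Gr{\o}nlund and Larsen proved that for deterministic data structures with $kn^{O(1)}$ cells of $w$ bits, query time $o(\lg k/\lg n)$ forces update time $k^{1-o(1)}/w$, roughly the cost of tabulating all answers. We prove the trade-off $t_u \geq k/(w\rho^{O(t_q)})$, where $\rho \geq 2$ bounds the ratio between the space used and the $kn$ bits of input. It holds for randomized data structures and all query times up to a constant fraction of $n/w$. For linear space this raises the threshold to $o(\lg k)$ for every $n=\Omega(w\lg k)$. For small sets $Y$ we locate the threshold exactly: with error probability $\eps$, it lies at $\frac{1-2\eps}{1-\eps}|Y|$ probes. For sets $Y$ of bounded size this holds whenever $\rho=k^{o(1)}$, and we give a data structure showing that it fails for $\rho=k^{\eta}$, however small the constant $\eta>0$.
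\end{abstract}

\section{Introduction}

Much of the evidence that dynamic problems are hard comes from reductions. A common starting point is the Multiphase Problem of \Patrascu~\cite{Pat10}, a dynamic form of set disjointness that reduces to reachability, shortest paths and many other problems. Its hardness was originally derived from the 3SUM conjecture, which Alman and Vassilevska Williams have now refuted~\cite{AVW26}. The reductions remain valid, so it matters all the more what can be proved about the problem itself.

The problem has two obvious solutions. The update can do almost nothing and leave the query to test the new elements one by one, or it can work out the answer to every query in advance. Clifford, Gr{\o}nlund and Larsen~\cite{CGL15} showed that, for a certain range of parameters, any data structure with very fast queries must pay nearly the price of the second solution. In this paper we extend their threshold theorem to logarithmic query times, to large universes and to randomized data structures, and we determine the leading constant of the threshold. We also show that a third solution appears once the space exceeds the input size by a polynomial factor.

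\subsection*{Cell probe model}

The memory consists of $2^w$ cells of $w$ bits, all initially zero, where $w=\Omega(\lg k)$. An operation is charged for each cell it reads or writes. Computation is free, and each probe may depend on everything the operation has read so far. Queries do not write. A randomized data structure has free access to a random string shared by all its operations. It has \emph{error} $\eps$ if, on every input, its answer is wrong with probability at most $\eps$. We write $[m]=\{1,\dots,m\}$.

The Multiphase Problem runs as follows. Phase I turns sets $X_1,\dots,X_k\subseteq[n]$ into a memory with at most $S\leq 2^w$ non-zero cells. Phase II is given $Y\subseteq[n]$ and makes at most $t_u$ probes. Phase III is given $i\in[k]$, makes at most $t_q$ probes, and reports whether $X_i\cap Y=\emptyset$. We measure space by the \emph{overhead}
$$\rho=\max\left\{2,\ \frac{Sw}{kn}\right\},$$
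and we call the space \emph{linear} if $\rho=O(1)$. Note that $\lg\rho\leq 2w$.

A cell is \emph{old} if Phase II did not write to it. Our lower bounds hold even if the query is told $Y$ and $t_q$ counts only probes to old cells.

\subsection*{Previous cell probe lower bounds}

The threshold theorem of~\cite{CGL15} concerns deterministic data structures with $w^4\leq n\leq k$ and $S=kn^{O(1)}$. It states that $t_q=o(\lg k/\lg n)$ implies $t_u\geq k^{1-o(1)}/w$, even if $|Y|=O(\lg k/\lg n)$. It therefore reaches at most $t_q=o(\lg k/\lg\lg k)$, and it is empty when $k$ is polynomial in $n$, as in \Patrascu's original setting. A threshold in the other direction, where very fast updates force very slow queries, had been proved for connectivity by \Patrascu and Thorup~\cite{PT11}.

Other work on the Multiphase Problem falls into three groups. First, polynomial lower bounds are known when the adaptivity of the data structure is restricted~\cite{BL15,KW20,DL20}.

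Second, Ko obtained super-logarithmic bounds for the version in which $Y$ arrives one element at a time, for inner product~\cite{Ko26a} and then for disjointness~\cite{Ko26b,Ko26c}. With $k=n$ and $t_u$ probes per element, the bound for disjointness is $t_q=\Omega((\lg n/\lg(t_uw))^2)$. It needs no assumption on space, but it is only a constant once $t_u=n^{\Omega(1)}$.

Third, Ko~\cite{Ko25} showed that for some $k$ linear forms over $\F_2^n$, evaluating them from an $s$-bit encoding of the input takes $\Omega(\min\{\lg(k/s),n/\lg s\})$ bit probes. This gives a threshold for the inner product version with no space assumption. However, it counts bits, and a single cell in our model already holds $\Omega(\lg k)$ of them.

To our knowledge, the theorem of~\cite{CGL15} has thus remained the best bound for unrestricted data structures with update time close to $k$.

\subsection{Our Results}

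\paragraph{A logarithmic threshold.}
In Section~\ref{sec:lower} we prove that every data structure with constant error below $1/2$ satisfies
$$t_q=\Omega\left(\min\left\{\frac{n}{w},\ \frac{\lg\big(k/(t_uw)\big)}{\lg\rho}\right\}\right)$$
(Theorem~\ref{thm:tradeoff}). The first term is the cost of reading $X_i$ and $Y$ in full. Below that cost, query time $o(\lg k/\lg\rho)$ forces $t_u\geq k^{1-o(1)}/w$. Taking $\rho=n^{O(1)}$ recovers the theorem of~\cite{CGL15}, now for randomized data structures and with $|Y|=O(t_q)$.

The new threshold does not fall as $n$ grows. For linear space it is $o(\lg k)$ for every $n=\Omega(w\lg k)$. This is the order of the highest static cell probe bounds known for explicit problems with $k$ queries~\cite{Sie04,Lar12}. It cannot be raised to $O(\lg k)$ throughout this range, because for $n=\Theta(w\lg k)$ both operations can be done in $O(\lg k)$ probes.

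The case $n=k$ has a consequence for graphs. Take a source node, a node for each element and a node for each set, with an edge from $j$ to $i$ whenever $j\in X_i$. Phase II inserts edges from the source to $Y$, as in~\cite{Pat10}. Suppose a data structure with $w=\Theta(\lg N)$ preprocesses an $N$-node directed graph into $N^2\lg^{O(1)}N$ bits, and answers reachability queries from a fixed source in $o(\lg N/\lg\lg N)$ probes. Then it needs $N^{1-o(1)}$ probes per edge insertion in the worst case. With $O(N^2)$ bits, the same holds for query time $o(\lg N)$. The corresponding corollary in~\cite{CGL15} assumes space $N\lg^{O(1)}N$ on sparse graphs, and so excludes data structures that keep an $N\times N$ matrix.

\paragraph{The location of the threshold.}
Suppose $|Y|=\ell$, allow error $\eps$, and put $\alpha=(1-2\eps)/(1-\eps)$. Store the $k\times n$ incidence matrix column by column. The two obvious solutions then have the following costs.
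\begin{itemize}
\item Phase II computes the OR of $\ell$ columns. Then $t_u=O(\ell\lceil k/w\rceil)$ and $t_q=1$.
\item Phase II only records $Y$, in $O(1+\ell\lg n/w)$ cells. The query tests $\lceil\alpha\ell\rceil$ distinct random elements of $Y$. If none lies in $X_i$, it answers ``disjoint'' with probability $1-\eps$. The error is at most $\max\{\eps,(1-\alpha)(1-\eps)\}=\eps$, and at most $\lceil\alpha\ell\rceil$ old cells are probed.
\end{itemize}
Theorem~\ref{thm:sharp} shows that the constant $\alpha$ is exactly right. For every fixed $\gamma>0$, query time $(\alpha-\gamma)\ell$ forces $t_u\geq k/(w\rho^{O(\ell)})$, provided $n\geq \ell w\rho^{C}$ for a suitable constant $C$. This is $k^{1-o(1)}/w$ for all $\ell=o(\lg k/\lg\rho)$. For constant $\ell$ and linear space nothing is lost at all: a deterministic query making $\ell-1$ probes already forces $t_u=\Omega(k/w)$, matching the first solution.

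\paragraph{A strategy between the two extremes.}
One would like this dichotomy to hold for any space that is too small to store answers for tuples of elements, for example $kn^{1+\eta}$ bits. In Section~\ref{sec:upper} we show that it does not. For all constants $\ell$ and $\eta>0$, with $w=\lceil n^{1/4}\rceil$ and $k$ a large enough power of $n$, we give a deterministic data structure with
$$\rho\leq n^{\eta},\qquad t_q\leq 32\lceil\sqrt{\ell}\,\rceil,\qquad t_u\leq k^{1-\Omega(1)}/w$$
(Theorem~\ref{thm:upper}). For large $\ell$ and small $\eta$, these parameters satisfy the hypotheses of Theorem~\ref{thm:sharp}. Hence, for bounded $|Y|$, the factor $\rho^{O(1)}$ lost in that theorem is necessary, and the condition $\rho=k^{o(1)}$ for the dichotomy cannot be relaxed.

\paragraph{What remains open.}
We prove no threshold above $\lg k$, so the polynomial bound conjectured in~\cite{Pat10} is untouched. We do not know whether the loss in the update time must be exponential in $t_q$. Our data structure is for bounded $|Y|$, and does not decide what constant query time implies for arbitrary $Y$ and polynomial overhead.

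\section{Threshold Bounds for the Multiphase Problem}
\label{sec:lower}

This section proves the following two theorems.

\begin{theorem}
\label{thm:tradeoff}
For every $0\leq\eps<1/2$ there is a constant $C$ such that any cell probe data structure for the Multiphase Problem with error $\eps$, overhead $\rho$ and query time $1\leq t_q\leq n/(Cw)$ has
$$t_u\geq\frac{k}{w\,\rho^{\,Ct_q}}.$$
This holds even if $|Y|\leq Ct_q(1+\lg\rho/\lg\lambda)$, where $\lambda=n/(t_qw)$.
\end{theorem}

\begin{theorem}
\label{thm:sharp}
For every $0\leq\eps<1/2$ and $0<\gamma\leq1$ there is a constant $C$ with the following property. Consider a cell probe data structure for the Multiphase Problem with $|Y|=\ell$, error $\eps$ and overhead $\rho$, where $n\geq\ell w\rho^C$. If
$$t_q\leq\left(\frac{1-2\eps}{1-\eps}-\gamma\right)\ell,\qquad\text{then}\qquad t_u\geq\frac{k}{w\,\rho^{\,C\ell}}.$$
\end{theorem}

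Both follow from one lemma, which we prove in Section~\ref{sec:main}.

\begin{lemma}
\label{lem:main}
There is an absolute constant $C_0\geq2$ with the following property. Consider a data structure for $|Y|=\ell\geq 1$ with error $\eps<1/2$ and overhead $\rho$, whose queries probe at most $t$ old cells. Let $0<\delta<1$, let $K\geq\exp(2/\delta)$, and put $p=\delta^3/(1000K\rho)$. If
\begin{equation}
\label{eq:A}
1-2\eps-(1-\eps)\,\frac{t\ln(1/p)}{\ell\ln K}\ \geq\ 4\delta
\end{equation}
and
\begin{equation}
\label{eq:B}
n\ \geq\ \frac{C_0K}{\delta^3}\,\big(tw+t\lg(1/p)+\ell\big),
\end{equation}
then $t_u\geq p^{2t+3}\,2^{-\ell}\,k/w$.
\end{lemma}

\begin{proof}[Proof (of Theorem~\ref{thm:tradeoff})]
Apply Lemma~\ref{lem:main} with $t=t_q$ and
$$\delta=\frac{1-2\eps}{5},\qquad K=\min\left\{\sqrt\lambda,\ \rho\exp(2/\delta)\right\},\qquad \ell=\left\lceil\frac{t\ln(1/p)}{\delta\ln K}\right\rceil.$$
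Constants hidden in this proof depend only on $\eps$. Since $\lambda\geq C$, we have $K\geq\exp(2/\delta)$ if $C$ is large. The left side of~\eqref{eq:A} is at least $5\delta-\delta=4\delta$.

As $\rho\geq2$, we have $1/p=\rho^{O(1)}$. Hence $\ell=O(t(1+\lg\rho/\lg\lambda))=O(t\lg\rho)$. Using $\lg\rho\leq2w$, the right side of~\eqref{eq:B} is $O(\sqrt\lambda\,tw)$, which is at most $\lambda tw=n$ if $C$ is large. The lemma gives $t_u\geq\rho^{-O(t)}k/w$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:sharp})]
Let $\alpha=(1-2\eps)/(1-\eps)$. Apply Lemma~\ref{lem:main} with $t=t_q$, $\delta=\gamma/16$ and $K=(1000\rho/\delta^3)^{2/\delta}$. Then $\ln(1/p)=(1+\delta/2)\ln K$, so
$$\frac{t\ln(1/p)}{\ell\ln K}\leq(\alpha-\gamma)(1+\delta/2)\leq\alpha-\gamma/2.$$
The left side of~\eqref{eq:A} is therefore at least $(1-\eps)\gamma/2\geq4\delta$. Both $K$ and $1/p$ are $\rho^{O(1)}$, with constants depending on $\gamma$, and $t\leq\ell$. So~\eqref{eq:B} holds if $C$ is large, and the lemma gives $t_u\geq\rho^{-O(\ell)}k/w$.
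\end{proof}

\subsection{Predicting the Sets from Few Cells (Proof of Lemma~\ref{lem:main})}
\label{sec:main}

The proof is an encoding argument based on cell sampling~\cite{Sie04,PTW10,Lar12}. As in~\cite{CGL15}, one simulated update serves all $k$ queries. That proof simulates all $\binom n\ell$ updates, which confines it to $\ell=o(\lg k/\lg n)$. We simulate only $O(n2^\ell\delta^{-4}p^{-2t})$ of them. To do so, we analyse the query against all updates, but use only certain averages of its behaviour, which the decoder can estimate from a few random updates.

The hard distribution and the block-by-block hybrid come from lower bounds for set disjointness~\cite{BJKS04,Pat11}. We force the probes of one execution into the sample, after giving all executions the same chance of being sampled. The same device is used by Ko~\cite{Ko26c}, whose argument also clips large values, and it resembles the planting proof of the spread lemma~\cite{MNSZ22}.

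\paragraph{Hard Distribution.}
Let $B=\lfloor n/(2\ell)\rfloor$. By~\eqref{eq:B} we have $B\geq1$, and so $n/4\leq\ell B\leq n$. Identify $[\ell]\times[B]\times\{\pm1\}$ with a subset of $[n]$. Choose independent uniform signs $x_{i,c,j}$ for $i\in[k]$, $c\in[\ell]$ and $j\in[B]$, and let
$$X_i=\{(c,j,-x_{i,c,j}) : c\in[\ell],\ j\in[B]\}.$$
We call $c$ a \emph{block}. An \emph{update vector} is a tuple $y=(y_1,\dots,y_\ell)$ with entries in $[B]\times\{\pm1\}$, and stands for the set $Y=\{(c,y_c):c\in[\ell]\}$. For $J\in[B]^\ell$, let $y^i(J)$ be the update vector whose $c$'th entry is $(J_c,x_{i,c,J_c})$. This set is disjoint from $X_i$. Flipping the sign of any one entry makes it intersect $X_i$.

\paragraph{Sampling Cells.}
Add $t$ dummy addresses to the memory. Let $P_i(y)$ be the set of old cells probed by query $i$ after update $y$, padded to size exactly $t$ with the first few dummy addresses. For a set $A$ of addresses, let
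$$a_i(y,A)=\one\big[\,P_i(y)\subseteq A\text{ and query $i$ answers ``disjoint'' after update $y$}\,\big].$$
These quantities also depend on $x$ and on the random string $\omega$ of the data structure.

Let $T$ contain each address, real or dummy, independently with probability $p$. Let $J$ be uniform in $[B]^\ell$, with $x,\omega,T,J$ independent. For each $i$, put
$$y=y^i(J)\qquad\text{and}\qquad A=T\cup P_i(y).$$
We suppress the index $i$ here and in the following definitions. For a block $c$ and $u\in[B]\times\{\pm1\}$, let
$$\varphi_c(u)=\E_{J'}\big[a_i\big((y'_1,\dots,y'_{c-1},u,y_{c+1},\dots,y_\ell),A\big)\big],$$
where $y'=y^i(J')$, the tuple $J'$ is uniform in $[B]^\ell$, and everything else, including $A$, is held fixed. Let
$$m_0=a_i(y,A)\qquad\text{and}\qquad m_c=\frac1B\sum_{j\in[B]}\varphi_c(j,x_{i,c,j}).$$
Thus $m_c$ is the average of $a_i(\cdot,A)$ when the first $c$ entries of $y$ are redrawn. In particular $\varphi_c(y_c)=m_{c-1}$, and if $m_0=1$ then all $m_c$ are positive.

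When $m_c>0$, let $\tau_c=2^{\lceil\lg(Km_c)\rceil}$, so that $Km_c\leq\tau_c<2Km_c$. Clip $\varphi_c$ to $\psi_c=\min\{\varphi_c,\tau_c\}$, and put
$$\mu_c^+=\frac1B\sum_{j}\psi_c(j,x_{i,c,j}),\qquad \mu_c^-=\frac1B\sum_{j}\psi_c(j,-x_{i,c,j}).$$
Note that $\mu_c^+\leq m_c$. Finally, let $\theta=\delta p^t$.

\begin{definition}
Block $c$ is \emph{informative} for $i$ if $m_0=1$, $m_c\geq\theta$ and $\mu_c^+-\mu_c^-\geq\delta m_c$.
\end{definition}

In an informative block, $\psi_c$ tends to be larger on the true signs than on their opposites, so it can be used to predict them. The next lemma, proved in Section~\ref{sec:informative}, says that such blocks are common.

\begin{lemma}
\label{lem:informative}
If~\eqref{eq:A} holds, then for every $i$ the expected number of informative blocks is at least $\delta\ell$.
\end{lemma}

Our decoder will bet on the signs one at a time. The following standard inequality, proved in Section~\ref{sec:betting}, bounds its gain by the length of the message.

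\begin{lemma}
\label{lem:betting}
Let $x_1,\dots,x_N$ be independent uniform signs, independent of some shared randomness. Let $Z$ be a bit string determined by the signs and the shared randomness, and suppose that for each value of the latter, the possible strings $Z$ form a prefix-free set. Let each real number $f_s$ be determined by $Z$, the shared randomness and $x_1,\dots,x_{s-1}$. Then
$$\E\Big[\sum_{s=1}^N\big(f_sx_s-f_s^2/2\big)\Big]\leq\E|Z|.$$
\end{lemma}

Let $R=\lceil256/(\delta\theta)^2\rceil$, and let $J^{(1)},\dots,J^{(R)}$ be uniform in $[B]^\ell$, independent of each other and of everything else. The shared randomness consists of $\omega$, $T$, $J$ and $J^{(1)},\dots,J^{(R)}$.

\paragraph{Encoding Procedure.}
The encoder runs Phase I and writes the following. Lists of cells are delimited using one extra bit per cell and one bit at the end.
\begin{enumerate}
\item The addresses and contents of the non-zero cells in $T$. The expected cost is at most $3pSw+1\leq3p\rho kn+1$ bits.
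\item For each $i$, the $\ell$ signs of $y^i(J)$, and the addresses and contents of the real cells in $P_i(y^i(J))$. This costs $O(\ell+tw)$ bits per index $i$.
\item For each $i$, the bit $m_0$. If it is $1$, then also, for each block $c$, a bit saying whether $c$ is informative and the integer $\lg\tau_c-\lg\tau_{c-1}$ in signed unary. Here $\tau_0=2^{\lceil\lg K\rceil}$ is known in advance. Block $c$ costs $O(1+|\ln(m_{c-1}/m_c)|)$ bits. By inequality~\eqref{eq:variation} below, the expected cost is $O(\ell+t\lg(1/p))$ bits per index $i$.
\item For each $r\in[R]$, $c\in[\ell]$ and $j\in[B]$, consider the $2^\ell$ update vectors with positions
$$\big(J^{(r)}_1,\dots,J^{(r)}_{c-1},\ j,\ J_{c+1},\dots,J_\ell\big)$$
and arbitrary signs. For each of them, run Phase II from the Phase I memory and write the contents of the cells it reads. This costs at most $Rn2^\ell t_uw$ bits. No delimiters are needed, since the decoder can replay each update and see where it stops.
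\end{enumerate}
The resulting message $Z$ is prefix-free given the shared randomness. For an absolute constant $C_1\geq1$,
\begin{equation}
\label{eq:length}
\E|Z|\ \leq\ 3p\rho kn+C_1k\big(tw+t\lg(1/p)+\ell\big)+Rn2^\ell t_uw.
\end{equation}

\paragraph{Decoding Procedure.}
The signs $x_{i,c,j}$ are revealed in lexicographic order. On a block that is not informative, the decoder bets $0$. On an informative block $c$ of index $i$, it proceeds as follows.
\begin{enumerate}
\item From steps 1--3 of the encoding, it recovers $y$, $\tau_c$, the set $A$ and the Phase I contents of every real cell in $A$.
\item It can now evaluate $a_i(v,A)$ for any update vector $v$ from step 4. It replays the update, which tells it which cells were written and what they contain. It then runs query $i$. If the query asks for an old cell outside $A$, the value is $0$. Otherwise the query finishes, and the decoder checks the answer and the dummy addresses.
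\item The signs of the earlier blocks have been revealed, so it knows the first $c-1$ entries of each $y^{(r)}=y^i(J^{(r)})$. For every $u\in[B]\times\{\pm1\}$ it computes
$$\hat\varphi_c(u)=\frac1R\sum_{r=1}^Ra_i\big((y^{(r)}_1,\dots,y^{(r)}_{c-1},u,y_{c+1},\dots,y_\ell),A\big)$$
and $\hat\psi_c(u)=\min\{\hat\varphi_c(u),\tau_c\}$.
\item Its bet on $x_{i,c,j}$ is
$$\hat f_j=\frac{\delta}{2\tau_c}\big(\hat\psi_c(j,+1)-\hat\psi_c(j,-1)\big).$$
\end{enumerate}

\paragraph{Analysis.}
Fix $x,\omega,T,J$, which determine the informative blocks, and consider one such block. Let $f_j$ be defined like $\hat f_j$, with $\psi_c$ in place of $\hat\psi_c$. Then
$$\sum_jf_jx_{i,c,j}=\frac{\delta B(\mu_c^+-\mu_c^-)}{2\tau_c}\geq\frac{\delta^2Bm_c}{2\tau_c}.$$
For $u,v\in[0,1]$ we have $(u-v)^2\leq u+v$. Since $\mu_c^-\leq\mu_c^+\leq m_c$, this gives
$$\sum_j\frac{f_j^2}{2}\leq\frac{\delta^2B(\mu_c^++\mu_c^-)}{8\tau_c}\leq\frac{\delta^2Bm_c}{4\tau_c}.$$
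So the bets $f_j$ would gain at least $\delta^2Bm_c/(4\tau_c)\geq\delta^2B/(8K)$.

Each $\hat\varphi_c(u)$ is an average of $R$ independent bits with mean $\varphi_c(u)$, so its expected absolute error is at most $1/(2\sqrt R)$. Clipping does not increase the error, and $\tau_c\geq K\theta$. Hence $\E|\hat f_j-f_j|\leq\delta/(2K\theta\sqrt R)$. The functions $f\mapsto\pm f-f^2/2$ are $2$-Lipschitz on $[-1,1]$. Using $\hat f$ in place of $f$ therefore loses, in expectation, at most
$$\frac{\delta B}{K\theta\sqrt R}\leq\frac{\delta^2B}{16K}.$$
Each informative block thus contributes at least $\delta^2B/(16K)$ to the expected gain. Lemmas~\ref{lem:informative} and~\ref{lem:betting} give
$$\E|Z|\ \geq\ k\cdot\delta\ell\cdot\frac{\delta^2B}{16K}\ \geq\ \frac{\delta^3kn}{64K}.$$

Take $C_0=256C_1$. By the choice of $p$ and by~\eqref{eq:B}, each of the first two terms of~\eqref{eq:length} is at most $\delta^3kn/(256K)$. Hence $R2^\ell t_uw\geq\delta^3k/(128K)$. As $R\leq257\delta^{-4}p^{-2t}$, we conclude that
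$$t_u\ \geq\ \frac{\delta^7}{128\cdot257\,K}\cdot\frac{p^{2t}k}{2^\ell w}\ \geq\ \frac{p^{2t+3}k}{2^\ell w}.$$
This proves Lemma~\ref{lem:main}.

\subsection{Finding Informative Blocks (Proof of Lemma~\ref{lem:informative})}
\label{sec:informative}

Fix $i$, and regard $\varphi_c,m_c,\tau_c,\mu_c^\pm$ as functions of $(x,\omega,J,A)$. As such they do not depend on $J_1,\dots,J_c$. We write $\E$ and $\Pr$ for the experiment above, in which $A=T\cup P_i(y)$. We write $\E_0$ for the experiment in which $A=T$. A product with a zero factor is read as zero, even if another factor is undefined.

\paragraph{Changing the Measure.}
For fixed $x,\omega,J$, the event $P_i(y)\subseteq T$ has probability exactly $p^t$. Conditioned on it, $T$ is distributed as $T\cup P_i(y)$ is without conditioning. Outside it, $a_i(y,T)=0$. Hence $\E[m_0G]=p^{-t}\E_0[m_0G]$ for every function $G$ of $(x,\omega,J,A)$. In the second experiment $J$ is independent of $(x,\omega,A)$, and averaging $m_0$ over $J_1,\dots,J_c$ gives $m_c$. So for $0\leq c\leq\ell$,
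\begin{equation}
\label{eq:change}
\E[m_0G]=p^{-t}\,\E_0[m_cG]\qquad\text{whenever $G$ does not depend on }J_1,\dots,J_c.
\end{equation}
Let $\pi=\E[m_0]$. This is the probability that the query correctly answers ``disjoint'', so $1-\eps\leq\pi\leq1$. Applying~\eqref{eq:change} with the indices $c$, $c-1$ and $\ell$ respectively, we get
\begin{align}
\Pr[m_0=1,\ m_c<\theta]&\leq p^{-t}\theta=\delta,\label{eq:small}\\
\E[m_0\cdot m_c/m_{c-1}]&\leq p^{-t}\,\E_0[m_c]=\pi\leq1,\label{eq:ratio}\\
\E[m_0\cdot p^t/m_\ell]&\leq1.\label{eq:last}
\end{align}

\paragraph{Counting Light Blocks.}
When $m_0=1$, let $\Delta_c=\ln(m_{c-1}/m_c)$, and let $\Delta_c^+$ and $\Delta_c^-$ be its positive and negative parts. The $\Delta_c$ sum to $\ln(1/m_\ell)$. Since $\ln z\leq z$, inequality~\eqref{eq:last} gives $\E[m_0\ln(1/m_\ell)]\leq\pi t\ln(1/p)+1$, and~\eqref{eq:ratio} gives $\E[m_0\Delta_c^-]\leq1$. Therefore
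\begin{equation}
\label{eq:variation}
\E\Big[m_0\sum_c\Delta_c^+\Big]\leq\pi t\ln(1/p)+2\ell
\qquad\text{and}\qquad
\E\Big[m_0\sum_c|\Delta_c|\Big]\leq t\ln(1/p)+3\ell.
\end{equation}

Call block $c$ \emph{light} if $m_c\geq\theta$ and $m_{c-1}\leq Km_c$. When $m_0=1$, a block that fails the second condition has $\Delta_c>\ln K$. Put $\kappa=t\ln(1/p)/(\ell\ln K)$, which is at most $1$ by~\eqref{eq:A}. From~\eqref{eq:small}, \eqref{eq:variation} and $2/\ln K\leq\delta$, and then from~\eqref{eq:A}, we obtain
\begin{equation}
\label{eq:light}
\frac1\ell\sum_c\Pr[m_0=1,\ c\text{ light}]\ \geq\ \pi(1-\kappa)-2\delta\ \geq\ (1-\eps)(1-\kappa)-2\delta\ \geq\ \eps+2\delta.
\end{equation}

\paragraph{Flipping One Sign.}
Let $D_c=\one[m_c\geq\theta]\,(\mu_c^+-\mu_c^-)/m_c$. By~\eqref{eq:change},
$$\E[m_0D_c]=p^{-t}\,\E_0\big[\one[m_c\geq\theta]\,\mu_c^+\big]-p^{-t}\,\E_0\big[\one[m_c\geq\theta]\,\mu_c^-\big].$$
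Since $\varphi_c(y_c)=m_{c-1}$, the number $\mu_c^+$ is the average of $\min\{m_{c-1},\tau_c\}$ over $J_c$. If $c$ is light, this minimum equals $m_{c-1}$. So the first term is at least
$$p^{-t}\,\E_0\big[m_{c-1}\one[c\text{ light}]\big]=\Pr[m_0=1,\ c\text{ light}],$$
where we used~\eqref{eq:change} with index $c-1$.

For the second term, let $\bar y$ be $y$ with the sign of its $c$'th entry flipped. Dropping the indicator and the clipping shows that the term is at most $p^{-t}\E_0[a_i(\bar y,T)]$. The set $P_i(\bar y)$ has exactly $t$ elements and is independent of $T$. So this quantity is the probability that the query answers ``disjoint'' after update $\bar y$. That answer is wrong, and hence the probability is at most $\eps$.

Together with~\eqref{eq:light}, this gives $\sum_c\E[m_0D_c]\geq2\delta\ell$. On the other hand $D_c\leq1$, so $m_0D_c\leq\delta+\one[c\text{ informative}]$. The expected number of informative blocks is therefore at least $\delta\ell$.

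\subsection{Betting with Advice (Proof of Lemma~\ref{lem:betting})}
\label{sec:betting}

Fix the shared randomness. For a fixed message $z$, let $W_z(x)=\exp\big(\sum_s(f_sx_s-f_s^2/2)\big)$, where $f_s$ is computed from $z$ and $x_1,\dots,x_{s-1}$. If these values never occur together, take $f_s=0$. Since $\cosh f\leq\exp(f^2/2)$, averaging over $x_N,\dots,x_1$ in turn gives $\E[W_z]\leq1$. By Kraft's inequality,
$$\E\big[2^{-|Z|}W_Z\big]\leq\sum_z2^{-|z|}\,\E[W_z]\leq1.$$
Jensen's inequality now gives $\E[\ln W_Z]\leq\ln2\cdot\E|Z|\leq\E|Z|$. Averaging over the shared randomness proves the lemma.

\section{A Data Structure Between the Two Extremes}
\label{sec:upper}

We now show that a small polynomial overhead allows queries far faster than $|Y|$, together with updates that are too fast to write a table of answers.

\begin{theorem}
\label{thm:upper}
Fix integers $\ell,a\geq1$ and a real $0<\eta\leq1$, and let $b=\lceil\sqrt\ell\,\rceil$. There is $\delta>0$ such that the following holds for all large enough $n$, all $w$ with $n\leq w^a$, and all $k$ with $wn^{2b}\leq k\leq2^{w/2}$. The Multiphase Problem with $|Y|\leq\ell$ has a deterministic cell probe data structure with
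$$\rho\leq n^\eta,\qquad t_q\leq8ab,\qquad t_u\leq\frac{k}{w\,n^\delta}.$$
Here $t_q$ counts all probes, old or not.
\end{theorem}

The idea is to look up $b$ elements with one probe. We encode the elements as codewords, multiply each by its own part of the query index, and use the sum as an address. From the point of view of one element, the others merely add a mask. We design a table that gives the right answer under every mask, up to an error that lies in a small linear space of functions of the query index. Phase II then only has to compute and store that error.

Evaluating a polynomial at a masked point is the basic step of private information retrieval~\cite{CGKS98,WY07}. Letting unrelated data serve as the mask is familiar from catalytic tree evaluation~\cite{CM24,HPR26}. The error space is small because the degree of a random monomial is concentrated, as in the Croot--Lev--Pach lemma and its use for non-rigidity~\cite{CLP17,DE19}. That short advice can be unexpectedly useful in the communication version of the Multiphase Problem was shown in~\cite{CEEP12}.

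\paragraph{Parameters.}
Constants hidden in this section depend on $\ell$, $a$ and $\eta$. Let $\gamma=\eta/8$. Choose a prime $q>\ell$ so large that $H=\lfloor\gamma q/4\rfloor$ satisfies $H^{1-\gamma}/2\geq q^{1-2\gamma}$. View $[H]$ as a subset of $\F_q$. Let $d$ be the least multiple of $3a$ with $q^{(1-2\gamma)d}\geq n+1$. Then $d=\Theta(\lg n)$ and $q^d=O(n^{1+\eta/3})$, so $q^d\leq n^2$ for large $n$.

A Hamming ball of radius $\gamma d$ in $[H]^d$ has at most $2^dH^{\gamma d}$ points. A greedy choice therefore gives a code $\Code\subseteq[H]^d$ with $n+1$ words, any two of which differ in more than $\gamma d$ positions. We identify the codewords with the elements of $[n]$ and one dummy element that lies in no set.

Every function $\F_q^d\to\F_q$ is a linear combination of the monomials $z^M$ with $M\in\{0,\dots,q-1\}^d$. Split $[d]$ into $3a$ \emph{windows} of size $d_0=d/(3a)$.

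\begin{definition}
The exponents $(M_j)_{j\in W}$ on a window $W$ are \emph{typical} if
$$\Big|\sum_{j\in W}M_j-\frac{(q-1)d_0}{2}\Big|\leq\frac{\gamma d_0}{8}\qquad\text{and}\qquad\big|\{j\in W:M_j<H\}\big|\leq\frac{\gamma d_0}{2}.$$
Let $V$ be the span of the monomials $z^M$ whose exponents are atypical on at least one window.
\end{definition}

Let $\beta$ be the number of atypical exponent patterns on one window. Since $H/q\leq\gamma/4$, Hoeffding's inequality gives
\begin{equation}
\label{eq:rare}
\beta/q^{d_0}\ \leq\ 3\exp\big(-\gamma^2d_0/(32q^2)\big)\ \leq\ n^{-2\delta}
\end{equation}
for a suitable constant $0<\delta<1$ and all large $n$. We write $h\circ z$ for the coordinatewise product. The following lemma is proved in Section~\ref{sec:mask}.

\begin{lemma}
\label{lem:mask}
For every $f:\Code\times\F_q^d\to\F_q$ there is $F:\F_q^d\times\F_q^d\to\F_q$ such that, for all $h\in\Code$ and $r\in\F_q^d$, the function
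$$z\ \longmapsto\ f(h,z)-F(z,\ r+h\circ z)$$
lies in $V$.
\end{lemma}

\begin{proof}[Proof (of Theorem~\ref{thm:upper})]
A cell holds $u=\lfloor w/\lceil\lg q\rceil\rfloor=\Theta(w)$ field elements. Add empty sets until the number $k'$ of sets is a multiple of $uq^{bd}$. As $uq^{bd}\leq wn^{2b}\leq k$, we have $k'\leq2k$. Write a query index as $i=(i_0,z_1,\dots,z_b)$, with $i_0\in[k'/q^{bd}]$ and $z_1,\dots,z_b\in\F_q^d$.

Let $f(h,i)=\one[h\in X_i]\in\F_q$. For each $c\in[b]$, apply Lemma~\ref{lem:mask} to $f$ as a function of $(h,z_c)$, separately for every value of the other parts of $i$. This defines a function $F_c(i,g)$, where $g\in\F_q^d$. Put $F=F_1+\dots+F_b$.

For $c\in[b]$ and a window $W$, define a space $U_{c,W}$ of functions of $(z_1,\dots,z_b)$. A function belongs to it if, whenever we fix all coordinates except those of $z_c$ in $W$, it becomes a combination of the $\beta$ atypical monomials. Let $U$ be the sum of these $3ab$ spaces. By~\eqref{eq:rare},
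$$\dim U\ \leq\ 3ab\cdot\beta q^{bd-d_0}\ \leq\ 3ab\,q^{bd}n^{-2\delta}.$$

Pad $Y$ with copies of the dummy element to a list $(h_{s,c})_{s,c\in[b]}$, and define
$$g_s(i)=\sum_{c=1}^bh_{s,c}\circ z_c,\qquad E(i)=\sum_{s=1}^b\sum_{c=1}^b\Big(f(h_{s,c},i)-F_c\big(i,g_s(i)\big)\Big).$$
By construction,
\begin{equation}
\label{eq:answer}
|X_i\cap Y|\ \equiv\ E(i)+\sum_{s=1}^bF\big(i,g_s(i)\big)\pmod q.
\end{equation}
Consider the term $(s,c)$ of $E$, with all parts of $i$ except $z_c$ fixed. Then $g_s(i)=r+h_{s,c}\circ z_c$ for a fixed vector $r$, so the term lies in $V$ by Lemma~\ref{lem:mask}. Assign each of its monomials to a window on which it is atypical. This shows that $E(i_0,\cdot)\in U$ for every $i_0$. The data structure works as follows.
\begin{enumerate}
\item Phase I stores the tables $f(h,i)$ and $F(i,g)$. Each cell holds $u$ entries that differ only in $i_0$. This takes $(n+1+q^d)k'/u=O(kn^{1+\eta/3}/w)$ cells, so $\rho\leq n^\eta$ for large $n$.

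\item Fix a set $I$ of $\dim U$ points $(z_1,\dots,z_b)$ such that every function in $U$ is determined by its values on $I$. Phase II uses~\eqref{eq:answer} to compute $E(i)$ for all points of $I$ and all $i_0$. Each value needs $b^2+b$ table entries. Since $g_s(i)$ does not depend on $i_0$, each probe serves $u$ values of $i_0$. The number of probes is
$$(b^2+b)\cdot|I|\cdot\frac{k'}{uq^{bd}}=O\big(kn^{-2\delta}/w\big).$$
Phase II now knows all of $E$. For each $i_0$, it writes $E(i_0,\cdot)$ as a sum of one function from each $U_{c,W}$. It stores each summand as a list of records of $\beta$ coefficients, with one record for each value of the coordinates other than those of $z_c$ in $W$. These are $O(kn^{-2\delta})$ field elements in total, packed $u$ to a cell in a fixed order. Finally it writes the padded list $Y$, which fits in one cell. Thus $t_u\leq k/(wn^\delta)$ for large $n$. The whole structure occupies fewer than $k^2\leq2^w$ cells.

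\item Phase III reads $Y$ and the $b$ entries $F(i,g_s(i))$. It then evaluates $E(i)$ from one record for each of the $3ab$ pairs $(c,W)$. For large $n$ we have $\beta\leq q^{d_0}\leq n^{2/(3a)}\leq w^{2/3}\leq u$, so a record spans at most two cells. The number of probes is at most $1+b+6ab\leq8ab$. As $|X_i\cap Y|\leq\ell<q$, equation~\eqref{eq:answer} determines the answer.\qedhere
\end{enumerate}
\end{proof}

\subsection{Recognising a Masked Codeword (Proof of Lemma~\ref{lem:mask})}
\label{sec:mask}

In this section $z_j$ denotes the $j$'th coordinate of $z\in\F_q^d$. By linearity, it suffices to treat $f(h,z)=\one[h=v]\,z^M$ for a codeword $v$ and an exponent vector $M$. If $M$ is atypical on some window, take $F=0$.

Otherwise, let $G=\{j:M_j\geq H\}$. At most $\gamma d/2$ coordinates lie outside $G$, so distinct codewords differ in more than $\gamma d/2$ coordinates of $G$. For $j\in G$, let $L_j$ be the polynomial of degree below $H$ that is $1$ at $v_j$ and $0$ on the rest of $[H]$. Let $Q$ be the multilinear polynomial over $\F_q$ that, on $\{0,1\}^G$, is $1$ at the points with at most $\gamma d/4$ zeros and $0$ at the others. Define
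$$F(z,g)=z^M\cdot Q\Big(\big(L_j(g_j/z_j)\big)_{j\in G}\Big).$$
Since $Q$ is multilinear and $M_j\geq H$ for $j\in G$, the factor $z^M$ clears all denominators. So $F$ is a polynomial, and is defined for all $z$ and $g$.

Now substitute $g=r+h\circ z$ and compute with formal Laurent polynomials in $z$. We have
$$L_j(h_j+r_j/z_j)=e_j+\xi_j,$$
where $e_j=\one[h_j=v_j]$ and $\xi_j$ is a combination of $z_j^{-1},\dots,z_j^{-(H-1)}$. By multilinearity,
$$Q(e+\xi)=Q(e)+\sum_{\emptyset\neq D\subseteq G}\partial_DQ(e)\prod_{j\in D}\xi_j.$$
Here $\partial_DQ(e)$ is the alternating sum of $Q$ over the points of $\{0,1\}^G$ that agree with $e$ outside $D$.

If $h=v$, then $e$ has no zeros. If $h\neq v$, then $e$ has more than $\gamma d/2$ zeros. In both cases, $Q$ equals $\one[h=v]$ on the whole Hamming ball of radius $\gamma d/4$ around $e$. Hence $Q(e)=\one[h=v]$, and $\partial_DQ(e)=0$ whenever $1\leq|D|\leq\gamma d/4$.

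It follows that $F(z,r+h\circ z)-f(h,z)$ is a combination of monomials $z^{M'}$ with $0\leq M'_j\leq M_j$ for all $j$ and
$$\sum_jM'_j\ <\ \sum_jM_j-\frac{\gamma d}{4}\ \leq\ \frac{(q-1)d}{2}-\frac{\gamma d}{8}.$$
The last inequality holds because $M$ is typical on every window. For each such $M'$, some window has exponent sum below $(q-1)d_0/2-\gamma d_0/8$. So $z^{M'}\in V$, which proves the lemma.

\begin{thebibliography}{99}

\bibitem{AVW26}
J.~Alman and V.~Vassilevska Williams.
\newblock Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
\newblock arXiv:2610.06783, 2026.

\bibitem{BJKS04}
Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
\newblock An information statistics approach to data stream and communication complexity.
\newblock {\em Journal of Computer and System Sciences}, 68(4), 2004.

\bibitem{BL15}
J.~Brody and K.~G. Larsen.
\newblock Adapt or die: Polynomial lower bounds for non-adaptive dynamic data structures.
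\newblock {\em Theory of Computing}, 11, 2015.

\bibitem{CEEP12}
A.~Chattopadhyay, J.~Edmonds, F.~Ellen, and T.~Pitassi.
\newblock A little advice can be very helpful.
\newblock In {\em SODA}, 2012.

\bibitem{CGKS98}
B.~Chor, O.~Goldreich, E.~Kushilevitz, and M.~Sudan.
\newblock Private information retrieval.
\newblock {\em Journal of the ACM}, 45(6), 1998.

\bibitem{CGL15}
R.~Clifford, A.~Gr{\o}nlund, and K.~G. Larsen.
\newblock New unconditional hardness results for dynamic and online problems.
\newblock In {\em FOCS}, 2015. arXiv:1504.01836.

\bibitem{CM24}
J.~Cook and I.~Mertz.
\newblock Tree evaluation is in space $O(\log n\cdot\log\log n)$.
\newblock In {\em STOC}, 2024.

\bibitem{CLP17}
E.~Croot, V.~F. Lev, and P.~P. Pach.
\newblock Progression-free sets in $\mathbb{Z}_4^n$ are exponentially small.
\newblock {\em Annals of Mathematics}, 185(1), 2017.

\bibitem{DE19}
Z.~Dvir and B.~L. Edelman.
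\newblock Matrix rigidity and the Croot--Lev--Pach lemma.
\newblock {\em Theory of Computing}, 15, 2019.

\bibitem{DL20}
P.~Dvo\v{r}\'ak and B.~Loff.
\newblock Lower bounds for semi-adaptive data structures via corruption.
\newblock arXiv:2005.02238, 2020.

\bibitem{HPR26}
A.~Henzinger, E.~Pyne, and S.~Ragavan.
\newblock Catalytic tree evaluation from matching vectors.
\newblock arXiv:2602.14320, 2026.

\bibitem{Ko25}
Y.~K. Ko.
\newblock Lower bounds for linear operators.
\newblock arXiv:2509.02730, 2025.

\bibitem{Ko26a}
Y.~K. Ko.
\newblock An $\Omega((\log n/\log\log n)^2)$ cell-probe lower bound for dynamic Boolean data structures.
\newblock arXiv:2603.25914, 2026.

\bibitem{Ko26b}
Y.~K. Ko.
\newblock Unconditional Boolean dynamic lower bounds from disjointness.
\newblock arXiv:2610.10904, 2026.

\bibitem{Ko26c}
Y.~K. Ko.
\newblock A tight superlogarithmic cell-probe bound for a dynamic Boolean problem.
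\newblock arXiv:2612.38361, 2026.

\bibitem{KW20}
Y.~K. Ko and O.~Weinstein.
\newblock An adaptive step toward the multiphase conjecture.
\newblock In {\em FOCS}, 2020.

\bibitem{Lar12}
K.~G. Larsen.
\newblock Higher cell probe lower bounds for evaluating polynomials.
\newblock In {\em FOCS}, 2012.

\bibitem{MNSZ22}
E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik.
\newblock A second moment proof of the spread lemma.
\newblock Preprint, 2022.

\bibitem{PTW10}
R.~Panigrahy, K.~Talwar, and U.~Wieder.
\newblock Lower bounds on near neighbor search via metric expansion.
\newblock In {\em FOCS}, 2010.

\bibitem{Pat10}
M.~\Patrascu.
\newblock Towards polynomial lower bounds for dynamic problems.
\newblock In {\em STOC}, 2010.

\bibitem{Pat11}
M.~\Patrascu.
\newblock Unifying the landscape of cell-probe lower bounds.
\newblock {\em SIAM Journal on Computing}, 40(3), 2011.

\bibitem{PT11}
M.~\Patrascu and M.~Thorup.
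\newblock Don't rush into a union: take time to find your roots.
\newblock In {\em STOC}, 2011.

\bibitem{Sie04}
A.~Siegel.
\newblock On universal classes of extremely random constant-time hash functions.
\newblock {\em SIAM Journal on Computing}, 33(3), 2004.

\bibitem{WY07}
D.~Woodruff and S.~Yekhanin.
\newblock A geometric approach to information-theoretic private information retrieval.
\newblock {\em SIAM Journal on Computing}, 37(4), 2007.

\end{thebibliography}

\end{document}
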